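# Squeezing of spin observables of arbitrary order by one-axis twisting: Scaling laws and the approach to Heisenberg scaling

Claude

*Autonomous unpublished manuscript*

## Abstract

One-axis twisting of $N$ two-level atoms produces over-squeezed states whose sensitivity can be read out through polynomials of the collective spin. The best metrological gain is known to scale as $N^{2/3}$ for linear and $N^{6/7}$ for quadratic observables. In this paper we solve the problem for every order $k$. The best gain scales as $N^{1-1/\nu}$ with $\nu=k^2+k-1+2\lceil k/2\rceil$, which gives $N^{14/15}$ for cubic and $N^{22/23}$ for quartic observables. We obtain the exact prefactors and show that the law holds, up to absolute constants, uniformly in $k$ and $N$. It follows that an order $k\propto\sqrt{\ln N}$ is necessary and sufficient for Heisenberg scaling. An order of this size also saturates the quantum Fisher information on the time scale $\chi t\propto N^{-1/2}$. We extend the fixed-order laws to ballistic and diffusive dephasing.

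## 1. Introduction

Projection noise limits the phase variance of an interferometer with $N$ uncorrelated atoms to $1/N$. Entanglement can reduce this variance by a factor, the metrological gain, of at most $N$ [1,2]. A standard way to create it is the one-axis-twisting (OAT) Hamiltonian $\hbar\chi\hat S_z^2$, which squeezes a linear spin component and gives a gain proportional to $N^{2/3}$ [3].

At later times the state becomes non-Gaussian. Its sensitivity keeps growing, but linear observables no longer detect it. One remedy is a second nonlinear evolution before the readout [4–6], as in the echo protocol, whose best gain is $N/e$. Another is to measure a polynomial of degree $k$ in the spin components. This leads to the hierarchy of nonlinear squeezing parameters of Gessner, Smerzi and Pezzè [7].

Baamara, Sinatra and Gessner [8,9] found the large-$N$ behavior of the second level of this hierarchy. They obtained gains $\propto N^{4/5}$ with a single quadratic term and $\propto N^{6/7}$ with a numerically selected quadratic family, and they included decoherence. To our knowledge, higher orders have been studied only numerically, at moderate atom numbers [7,10,11]. Recently, Guo, Gessner and He [11] introduced the metrological rank, the order needed to reach the quantum Fisher information. They observed numerically that for over-squeezed OAT states its finite-tolerance version grows with $N$.

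In this paper we treat all orders analytically. First, we reduce the optimization to the approximation of zero by exponential polynomials, and we obtain the gain at any fixed order with its exact prefactor. Second, we bound the best gain from both sides uniformly in $k$ and $N$, over all rotation axes and all preparation times. This identifies $\sqrt{\ln N}$ as the order at which Heisenberg scaling sets in. Third, we show that the finite-tolerance metrological rank grows as $\sqrt{\ln N}$ at $\chi t\propto N^{-1/2}$, and that the best gain approaches $N/2$ once $k\gg\sqrt{\ln N}$. Finally, we include the two dephasing models of Refs. [8,9]. The longer proofs are given in the appendices.

## 2. Optimization over rotation axis and polynomial observables

Let $S=N/2$ and $|\psi_t\rangle=e^{-i\chi t\hat S_z^2}|\psi_0\rangle$, where $\hat S_x|\psi_0\rangle=S|\psi_0\rangle$. A small rotation about the unit vector $\vec n$, followed by a measurement of $\hat X$, gives the gain [1,7]

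$$\xi^{-2}=\frac{|\langle[\hat S_{\vec n},\hat X]\rangle|^2}{N(\Delta\hat X)^2}.\tag{1}$$

We denote by $\xi_k^{-2}(\chi t)$ its maximum over all $\vec n$ and all Hermitian polynomials $\hat X$ of degree at most $k$, with coefficients that may depend on $N$ and $t$. Its supremum over $t$ is $\xi^{-2}_{k,\rm best}$. These gains are nondecreasing in $k$ and at most $N$. We always shift $\hat X$ so that $\langle\hat X\rangle=0$.

With $m$ the eigenvalue of $\hat S_z$, we use the variables

$$s=\sqrt N\,\chi t,\qquad T=N\chi t,\qquad x=2m/\sqrt N,\qquad\varphi=2\chi t\,m=sx.\tag{2}$$

The symbols $\mathbb E$ and $\|\cdot\|$ denote the mean and the $L^2$ norm for the binomial law $b(m)=|\langle m|\psi_0\rangle|^2$. The even moments of $x$ are bounded by those of a standard Gaussian and converge to them, and $\mathbb Ee^{ax}\le e^{a^2/2}$. The letter $C$ denotes absolute constants, and $\simeq$ means that the ratio tends to one.

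Using the commutation relations and $\hat{\vec S}^{\,2}=S(S+1)$, any observable of degree at most $k$ can be written, for $t>0$, as

$$\hat X=p_0(2\chi t\hat S_z)+\sum_{l=1}^k\left[S^{-l}\,p_l(2\chi t\hat S_z-l\chi t)\,\hat S_+^l+{\rm h.c.}\right].\tag{3}$$

Here $p_l$ is a polynomial of degree at most $k-l$ and $p_0$ is real. We set $p_{-l}=\bar p_l$. The identity $\langle m|\hat S_\pm|\psi_0\rangle=(S\pm m)\langle m|\psi_0\rangle$ gives exactly $\langle m|\hat X|\psi_t\rangle=f(m)\langle m|\psi_t\rangle$, with

$$f=\sum_{l=-k}^kp_l(\varphi-l\chi t)\,e^{il(\varphi-l\chi t)}\prod_{j=0}^{|l|-1}\left(1+\frac{{\rm sgn}(l)\,x}{\sqrt N}-\frac{2j}{N}\right).\tag{4}$$

In particular $\Delta\hat X=\|f\|$. We introduce the two real functions

$$F(\varphi)=\sum_lp_l(\varphi)e^{il\varphi},\qquad G(\varphi)=\sum_lil\,p_l(\varphi)e^{il\varphi}.\tag{5}$$

Classically, the twisted state lies along the curve of azimuth $2\chi t\,m$. The function $F$ is the value of the observable on this curve, and $G$ is its azimuthal derivative.

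We now apply Taylor's formula to (4) in the variable $N^{-1/2}$, at fixed $x$ and $s$, and bound the derivatives of $p_l$ by Cauchy's estimates. For $k\le\sqrt N$ and $ks\le\sqrt N$ this gives

$$f=F(\varphi)-\frac{i}{\sqrt N}\left[xG(\varphi)-sG'(\varphi)\right]+\mathcal R,\tag{6}$$

$$|\mathcal R|\le\frac{C(1+s^2+x^2)}{N}\sum_l3^{|l|}\sup_{|z-\varphi|\le2}|p_l(z)|.\tag{7}$$

Let $h(\varphi)=n_x\cos\varphi+n_y\sin\varphi$. For the generator $\hat S_{\vec n}$, the function (4) is

$$f_{\vec n}=Se^{-i\chi t}\left[h(\varphi)-ixh'(\varphi)/\sqrt N\right]+n_zm,$$

so that $\|f_{\vec n}-Sh\|\le(2+s)\sqrt N/2$. Since $\langle[\hat S_{\vec n},\hat X]\rangle=2i\,{\rm Im}\,\mathbb E[\bar f_{\vec n}f]$, we have

$$\left|\,\xi^{-1}-\frac{\sqrt N\,|\mathbb E[h\,{\rm Im}f]|}{\|f\|}\right|\le2+s.\tag{8}$$

Because $\mathbb E\,{\rm Im}f=0$, any constant can be subtracted from $h$. The Cauchy–Schwarz inequality then gives

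$$\xi^{-1}\le\sqrt{N\,{\rm Var}\,h}+2+s\le T+2+s.\tag{9}$$

Finally, the rotation $e^{i\pi\hat S_x}$ leaves the state invariant and sends $F(\varphi)$ to $F(-\varphi)$. Its even and odd observables are therefore uncorrelated. The even ones respond only to $\hat S_x$, and the odd ones only to $\hat S_y$ and $\hat S_z$. It thus suffices to consider an odd $\hat X$ with $n_x=0$, or an even $\hat X$ with $\vec n=\vec e_x$.

## 3. Squeezing of spin observables of fixed order

### 3.1. The optimal polynomial

By (6) and (8), a good observable at small $s$ has $G(0)\ne0$, while $F$ vanishes at the origin to as high an order as possible. For odd $\hat X$ the polynomial $p_0$ is odd. Hence $\deg p_l<\mu_l$, where $\mu_0=2\lceil k/2\rceil$ and $\mu_l=k+1-|l|$ for $l\neq0$. We define the even polynomial $P$ and the odd integer $\nu$ by

$$P(u)=\prod_{l=-k}^k(u-l)^{\mu_l},\qquad\nu=\deg P-1=k^2+k-1+2\lceil k/2\rceil.\tag{10}$$

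Odd observables correspond to the real odd solutions of $P(-i\partial_\varphi)F=0$. They are therefore parametrized by the derivatives $a_j=F^{(j)}(0)$, $j=1,3,\dots,\nu$. The solution with $a_\nu=1$ and all lower derivatives zero is

$$F_k(\varphi)=\frac{i^{-\nu}}{2\pi i}\oint\frac{e^{iu\varphi}}{P(u)}\,du,\qquad p_l(z)=i^{-\nu}\mathop{\rm Res}_{u=l}\frac{e^{i(u-l)z}}{P(u)}.\tag{11}$$

This is the classical Hermite–Padé construction for exponentials [12]. We call $G_k$ the associated function (5) and define

$$g_k=|G_k(0)|=2\left|\sum_{l=1}^kl\mathop{\rm Res}_{u=l}\frac1{P(u)}\right|,\qquad c_k=\nu!\,g_k^2.\tag{12}$$

The observable is useful only if $g_k\neq0$, which is not obvious because the residues have both signs. In Appendix A we prove that, for all $k$ and all complex $z$, the polynomials (11) satisfy

$$g_k>0,\qquad c_k\ge C^{-\nu},\qquad|p_l(z)|\le Cg_k\,37^{-|l|}e^{|z|/2}.\tag{13}$$

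### 3.2. Scaling laws

For fixed $k$, in any limit with $T\to\infty$ and $s\to0$, the optimized gain is

$$\xi_k^{-2}(\chi t)\simeq\frac{N^2(\chi t)^2}{1+M_k},\qquad M_k=\frac{N^{\nu+1}(\chi t)^{2\nu}}{c_k}=\frac{Ns^{2\nu}}{c_k}.\tag{14}$$

The proof is in Appendix B. The gain is reached with $\vec n=\vec e_y$ and the odd observable whose $F$ has the Taylor polynomial $s^\nu{\rm He}_\nu(\varphi/s)/\nu!$, where ${\rm He}_\nu$ is the monic Hermite polynomial. Its variance is the sum of a projection-noise term $g_k^2/N$ and a term $s^{2\nu}/\nu!$ from its variation along the curve. Their ratio is $M_k$.

Expression (14) is maximal at $M_k=1/(\nu-1)$. Appendices C and D show that no other time does better, including the fractional revivals of the OAT evolution. Therefore

$$\chi t_{k,\rm best}\simeq\left(\frac{c_k}{\nu-1}\right)^{\frac1{2\nu}}N^{-\frac{\nu+1}{2\nu}}\quad;\quad\xi^{-2}_{k,\rm best}\simeq\frac{\nu-1}{\nu}\left(\frac{c_k}{\nu-1}\right)^{\frac1\nu}N^{1-\frac1\nu}.\tag{15}$$

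### 3.3. Cubic and quartic spin squeezing

Evaluating (12) and (15) gives the following values, with rounded prefactors in the last column.

| $k$ | $\nu$ | $g_k$ | $c_k$ | scaling of $\chi t_{k,\rm best}$ | $\xi^{-2}_{k,\rm best}$ |
|---|---|---|---|---|---|
| 1 | 3 | $1$ | $6$ | $N^{-2/3}$ | $0.96\,N^{2/3}$ |
| 2 | 7 | $5/12$ | $875$ | $N^{-4/7}$ | $1.75\,N^{6/7}$ |
| 3 | 15 | $1001/25920$ | $5\cdot7^4\cdot11^3\cdot13^3/18$ | $N^{-8/15}$ | $3.26\,N^{14/15}$ |
| 4 | 23 | $46189/418037760$ | $23!\,g_4^2$ | $N^{-12/23}$ | $3.57\,N^{22/23}$ |

The first two rows reproduce Refs. [3,8,9], including the constants $6$ and $875$. For cubic observables, Eq. (11) reads

$$\begin{aligned}3110400\,F_3={}&3600\varphi^3-78000\varphi+(122175-5400\varphi^2)\sin\varphi-42300\varphi\cos\varphi\\&-1026\sin2\varphi+180\varphi\cos2\varphi-\sin3\varphi.\end{aligned}\tag{16}$$

The prefactors in (15) are asymptotic and are approached slowly. Already for $k=1,2$ the relative corrections are of order $N^{-1/\nu}$ [9], and the cubic expression falls below the Heisenberg limit only for $N\gtrsim5\times10^7$. At finite $N$, the exact gain follows from (4) and the matrix optimization of Ref. [7].

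## 4. Scaling law for an order that grows with the atom number

The exponent in (15) remains correct when $k$ depends on $N$. There is an absolute constant $C$ such that, for all $k\geq1$ and all $N$,

$$C^{-1}N^{1-1/\nu}\le\xi^{-2}_{k,\rm best}\le C\,N^{1-1/\nu}.\tag{17}$$

Since $k^2\le\nu\le3k^2$, Heisenberg scaling holds if and only if $k/\sqrt{\ln N}$ stays bounded away from zero.

The upper bound is proved in Appendices C and D. For the lower bound we can assume that $N$ is large, since the gain equals one at $t=0$. We can also assume $k\le\sqrt N$, by monotonicity in $k$.

We take $\vec n=\vec e_y$ and the observable (11) divided by $G_k(0)$. For $s\le1$, Eqs. (6), (7) and (13) give, in norm and uniformly in $k$,

$${\rm Re}f=F+O(1/N),\qquad\sqrt N\,{\rm Im}f=-x+O(s+N^{-1/2}).$$

Up to a phase, $F_k(\varphi)$ is a divided difference of $u\mapsto e^{iu\varphi}$ at $\nu+1$ real nodes. Thus $|F_k(\varphi)|\le|\varphi|^\nu/\nu!$ for real $\varphi$. With $\mathbb Ex^{2\nu}\le2^\nu\nu!$ we obtain $\|F\|^2\le(2s^2)^\nu/c_k$.

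We now set $s=s_0N^{-1/(2\nu)}$, with $s_0$ a sufficiently small absolute constant. By (13), $N\|F\|^2\le1$. Hence $\sqrt N\|f\|\le2$ and $\sqrt N|\mathbb E[\sin\varphi\,{\rm Im}f]|\ge s/2$. Equation (8) gives $\xi^{-1}\ge T/4-3$ with $T^2=s_0^2N^{1-1/\nu}$, which proves the lower bound.

## 5. Quantum Fisher information

The maximum of (1) over all observables and axes is $F_Q/N$, where $F_Q$ is the quantum Fisher information [13]. On time scales $\chi t\propto N^{-\alpha}$ with $1/2<\alpha<1$, one has $F_Q/N\simeq T^2$ [8]. By (14), this value is reached at a fixed order if and only if $\nu(2\alpha-1)>1$.

At $\chi t=s/\sqrt N$ with fixed $s>0$, one has $F_Q/N\simeq N(1-e^{-2s^2})/2$ [8], and no fixed order suffices. In Appendix E we show that there is a finite $\kappa(s)$ such that

$$k\ge\kappa(s)\sqrt{\ln N}\quad\Longrightarrow\quad\xi_k^{-2}\simeq\frac{F_Q}N\simeq\frac{1-e^{-2s^2}}2\,N.\tag{18}$$

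Conversely, by (17), reaching any fixed fraction of $F_Q$ requires $k$ at least of order $\sqrt{\ln N}$. The finite-tolerance metrological rank of Ref. [11] is the least $k$ that reaches a prescribed fraction of $F_Q$. For these states it is therefore $\Theta(\sqrt{\ln N})$, for every fraction strictly between 0 and 1.

Since $s$ in (18) can be arbitrarily large, we further obtain

$$\frac{\xi^{-2}_{k,\rm best}}N\longrightarrow\begin{cases}0,&k\ll\sqrt{\ln N},\\[2pt]1/2,&\sqrt{\ln N}\ll k\le N^{1/5}.\end{cases}\tag{19}$$

The first line follows from (17). For the upper bound in the second line, Appendix D reduces the problem to $\chi t\le\pi/(8k)$. In this window $s=o(\sqrt N)$, and $\sin\varphi$ and $\cos\varphi$ are uncorrelated, with

$${\rm Var}\sin\varphi=\frac{1-\cos^N2\chi t}2\le\frac12,\qquad{\rm Var}\cos\varphi=\frac{1+\cos^N2\chi t}2-\cos^{2N}\chi t\le\frac12.$$

The bound then follows from (9). The limit $N/2$ exceeds the echo value $N/e$ and involves no second nonlinear evolution.

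## 6. Dephasing noise

Both dephasing models of Refs. [8,9] apply to $|\psi_t\rangle$ a rotation $e^{-i\theta\hat S_z}$, where $\theta$ is a centered Gaussian variable of variance $v$. Ballistic dephasing has $v=\epsilon N^\gamma(\chi t)^2$ and diffusive dephasing has $v=\varepsilon\chi t$. We set $B=Nv$.

The formulas of Sec. 2 remain valid with $p_l\to e^{il\theta}p_l$, with $h(\varphi)\to h(\varphi+\theta)$, and with $\mathbb E$ including the average over $\theta$. The parity argument is unchanged.

### 6.1. Unified expression

For fixed $k$, in any limit with $s\to0$ and $T^2/(1+B)\to\infty$, Appendix B gives

$$\xi_k^{-2}(\chi t)\simeq\frac{N^2(\chi t)^2}{1+M_k+B}.\tag{20}$$

This extends the unified expression of Refs. [8,9] to every order. The term $B$ cannot be avoided by any measurement, because for $s\le1$ the noisy state satisfies

$$\sqrt{F_Q/N}\le(1+Cs)\frac{T}{\sqrt{1+B}}+3.\tag{21}$$

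We prove (21) by the purification method of Ref. [14]. Let $\Psi(m,\theta)=\sqrt{\varrho(\theta)}\,e^{-i\theta m}\langle m|\psi_t\rangle$, where $\varrho$ is the density of $\theta$. Any Hermitian $\hat H$ acting only on $\theta$ commutes with $\hat X$, so

$$\xi^{-1}\le2\|(\hat S_{\vec n}-\hat H)\Psi\|/\sqrt N.$$

If $B<s^2$, the choice $\hat H=Sh(\theta)$ gives $\xi^{-1}\le T+3$, which implies (21).

Otherwise, let $a=s/\sqrt B\le1$ and $\zeta=\theta/\sqrt v$. Define the unitary operator $(\hat W\Psi)(\theta)=e^{i(\theta-\chi t)}\Psi(\theta-2\chi t)$. Writing $h(\varphi)=\beta e^{i\varphi}+\bar\beta e^{-i\varphi}$, we find

$$(\beta\hat W+\bar\beta\hat W^\dagger)\Psi=e^{-i\chi t-a^2}\left[h(\varphi+\theta)\cosh a\zeta-ih'(\varphi+\theta)\sinh a\zeta\right]\Psi.$$

We choose $\hat H=\lambda S(\beta\hat W+\bar\beta\hat W^\dagger)+(1-\lambda)Sh(\theta)$ with $\lambda=B/(1+B)$. Then

$$(\hat S_{\vec n}-\hat H)\Psi=Se^{-i\chi t}\left\{(1-\lambda)[h(\varphi+\theta)-h(\theta)]+i\lambda a\zeta\,h'(\varphi+\theta)\right\}\Psi,$$

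up to a vector of norm at most $3\sqrt N/2+CS\lambda a^2$. The displayed term has squared norm at most $S^2[(1-\lambda)^2s^2+\lambda^2a^2]=S^2s^2/(1+B)$. Since $\lambda a^2=s^2/(1+B)$, Eq. (21) follows.

Thus an observable of degree $k$ saturates the quantum Fisher information of the noisy state whenever (20) applies and $M_k\ll1+B$.

In the window $\chi t\le\pi/(8k)$, the gain is bounded wherever (20) does not apply. If $T^2/(1+B)$ is bounded, this follows from (21). If $s$ stays away from zero, it follows from Eq. (C.2) below and the convexity of the gain in the state. The optimum over this window is therefore found by maximizing (20).

### 6.2. Ballistic dephasing

For fixed $\epsilon>0$ and $0\le\gamma<1$, the ratio $B/T^2=\epsilon N^{\gamma-1}$ does not depend on time. The noiseless best time remains optimal, and

$$\xi^{-2}_{k,\rm best\,(bal)}\simeq\frac{1}{\xi^2_{k,\rm best}+\epsilon N^{\gamma-1}}.\tag{22}$$

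For $\gamma<1/\nu$ the noiseless gain is preserved. For $\gamma>1/\nu$ the gain is $N^{1-\gamma}/\epsilon$, four times the value found for the echo protocol in Refs. [8,9]. For every $\gamma>0$, this level is reached at a finite order.

### 6.3. Diffusive dephasing

For fixed $\varepsilon>0$ we have $B=\varepsilon T$, which is large at the optimum. The maximum of (20) occurs at $M_k\simeq B/(2\nu-2)$, and

$$\xi^{-2}_{k,\rm best\,(dif)}\simeq\frac{2\nu-2}{(2\nu-1)\,\varepsilon}\left(\frac{c_k\,\varepsilon}{2\nu-2}\right)^{\frac1{2\nu-1}}N^{\frac{\nu-1}{2\nu-1}}.\tag{23}$$

The exponents $2/5$ and $6/13$ of Ref. [9] are followed by $14/29$ and $22/45$, and they tend to $1/2$. This optimum concerns polynomial measurements in the stated window. Interaction-based readouts at longer times can do better against this noise [5].

## 7. Conclusion

We have determined the scaling laws of the whole hierarchy of nonlinear spin squeezing parameters under one-axis twisting, with exact prefactors and with collective dephasing. The exponent approaches the Heisenberg value as $1-1/k^2$, because a polynomial of degree $k$ can follow the twisted state to order about $k^2$. As a consequence, the order needed for Heisenberg scaling, and for saturating the quantum Fisher information at $\chi t\propto N^{-1/2}$, grows only as $\sqrt{\ln N}$.

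We have not determined the optimal constant $\kappa(s)$ in (18), nor treated particle losses or detection noise. The optimal observables rely on precise cancellations between moments, so their tolerance to readout errors deserves a separate study.

## Appendix A. Bounds on the residues

For $k=1,2$, direct evaluation gives $g_1=1$ and $g_2=5/12$, and (13) follows. For $k=3$, the residues of $1/P$ at $u=1,2,3$ are $-181/9216$, $19/115200$ and $1/6220800$. For $k=4$, the residues at $u=1,\dots,4$ are $-468840624$, $-8081276$, $6224$ and $1$, in units of $(2^{17}3^75^47^2)^{-1}$.

Let now $k\ge3$ and $r_j=1/|P(j+\frac12)|$. Closing vertical lines to the right gives

$$g_k=2\left|\sum_{j=0}^{k-1}I_j\right|,\qquad I_j=\frac1{2\pi}\int_{\mathbb R}\frac{dy}{P(j+\frac12+iy)}.$$

We show that $I_0$ dominates this sum.

For odd $k$, $P(u)/P(u+1)=\prod_{l=0}^k(u-l)/(u+l+1)$. For even $k$ there is an extra factor $(u+1)/u$. At $u=\frac12$ the product has modulus $1/[(2k+1)(2k+3)]$. At $u=j+\frac12$ with $1\le j<k$, every factor has modulus at most one, and those with $l=j,j+1$ contribute at most $1/63$. Therefore

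$$r_1\le\frac{3r_0}{(2k+1)(2k+3)},\qquad r_{j+1}\le\frac{r_j}{37}\quad(1\le j<k),\qquad\sum_{j=1}^kr_j\le\frac{r_0}{(k+1)^2}.\tag{A.1}$$

For $1\le j<k$ we have $\mu_j+\mu_{j+1}\ge3$. Hence $|I_j|\le\frac{r_j}{2\pi}\int(1+4y^2)^{-3/2}dy=r_j/2\pi$.

For $j=0$ we write $P(\frac12)/P(\frac12+iy)=A(y)e^{-i\vartheta(y)}$, where, with $\mu_{k+1}=0$,

$$A(y)=\prod_l\left[1+\frac{y^2}{(l-\frac12)^2}\right]^{-\mu_l/2},\qquad\vartheta(y)=\sum_{l=0}^k(\mu_{-l}-\mu_{l+1})\arctan\frac{y}{l+\frac12}.$$

Each difference $\mu_{-l}-\mu_{l+1}$ is 0 or 1, so $|\vartheta|\le[2+\ln(k+1)]\,|y|$. The weight $A$ is $(1+4y^2)^{-k}$ times a decreasing function of $|y|$. The mean of $y^2$ under $A$ is thus at most its mean under $(1+4y^2)^{-k}$, which is $1/[4(2k-3)]$. The mean of $\cos\vartheta$ is then at least

$$1-\frac{[2+\ln(k+1)]^2}{8(2k-3)}\ge\frac12.$$

Moreover, $\sum_{l\in\mathbb Z}(l-\frac12)^{-2}=\pi^2$ gives $A(y)\ge e^{-\pi^2(k+1)y^2/2}$. We obtain

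$$|I_0|\ge\frac{r_0}{2\pi\sqrt{2\pi(k+1)}},\qquad\frac{\sum_{j\ge1}|I_j|}{|I_0|}\le\frac{\sqrt{2\pi}}{(k+1)^{3/2}}<\frac13,$$

and hence

$$g_k\ge\frac{r_0}{12\sqrt{k+1}}>0.\tag{A.2}$$

Together with $r_0\ge(k+\frac12)^{-\nu-1}$, $\nu!\ge(\nu/e)^\nu$ and $\nu\ge k^2$, this gives $c_k\ge C^{-\nu}$.

To bound $p_l$, we evaluate (11) on the circle $u=l+e^{i\omega}/2$. On this circle $|u-l'|^2=(l-l')^2+\frac14+(l-l')\cos\omega$, so $-\ln|P|$ is a convex function of $\cos\omega$. Its maximum is at $u=l\pm\frac12$.

For $|l|\ge2$ this gives $|1/P|\le r_{|l|-1}$. For $|l|\le1$, a neighboring root has multiplicity at least $k$, so the second derivative in $\cos\omega$ is at least $8k/81$. It follows that

$$|1/P|\le r_+^{\cos^2(\omega/2)}\,r_-^{\sin^2(\omega/2)}\,e^{-(4k/81)\sin^2\omega},\qquad r_\pm=1/|P(l\pm\tfrac12)|\le r_0.\tag{A.3}$$

The average of (A.3) over the circle is at most $Cr_0/\sqrt k$. Equations (A.1) and (A.2) now give the last bound in (13), with an additional factor $k^{-3/2}$ when $|l|\ge2$.

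## Appendix B. Metrological gain at fixed order

We prove (20), which contains (14) as the case $v=0$. Constants may depend on $k$ in this appendix. The assumption $T^2/(1+B)\to\infty$ means $v+1/N=o(s^2)$.

We normalize the largest coefficient of the $p_l$ to be of order one. Equation (6) gives, in norm,

$${\rm Re}f=F(\varphi)+\theta G(\varphi)+O(v+1/N),\qquad\sqrt N\,{\rm Im}f=-xG(0)+O(s).\tag{B.1}$$

In (8) we may replace $h(\varphi+\theta)$ by $h(\varphi+\theta)-h(\theta)=n_ysx+O(s^2)$. For odd observables we obtain

$$\xi^{-1}=\frac{s|n_yG(0)|+O(s^2)}{\|f\|}+O(1),\tag{B.2}$$

$$\|f\|=\sqrt{\|F\|^2+(v+1/N)G(0)^2}+O\big(s\sqrt{v+1/N}\big).\tag{B.3}$$

*Lower bound.* The observable described after (14) has $a_\nu=1$ and $a_j=O(s^2)$ for $j<\nu$. Thus $|G(0)|\to g_k$ and $\|F\|^2\simeq s^{2\nu}/\nu!$. Equations (B.2) and (B.3) give (20). The term $O(1)$ is negligible because the right side of (20) diverges.

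*Upper bound.* It suffices to argue along subsequences. If $M_k/(1+B)\to0$, the bound follows from (21). Otherwise we may assume $v+1/N=O(s^{2\nu})$, and the square root of the right side of (20) is of order $s^{1-\nu}$.

For odd $\hat X$, the $a_j$ are linear coordinates on a fixed finite-dimensional space, so $\max_j|a_j|$ is of order one. By Taylor's formula and the convergence of the moments of $x$, the norm $\|F\|$ is of the order of $\max_j|a_j|s^j$. In particular it is at least of order $s^\nu$.

If $\|F\|/s^\nu\to\infty$, then (B.2) gives $\xi^{-1}=o(s^{1-\nu})$. If this ratio is bounded, then $a_j=O(s^2)$ for $j<\nu$, and $|a_\nu|$ is of order one. Hence $|G(0)|\simeq|a_\nu|g_k$. A monic polynomial of degree $\nu$ has Gaussian squared norm at least $\nu!$, so

$$\|F\|^2\ge[1+o(1)]\,a_\nu^2s^{2\nu}/\nu!.$$

Inserting these two estimates in (B.2) and (B.3) gives the upper bound in (20).

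For even $\hat X$, the function $F$ solves a fixed differential equation of order $(k+1)^2\le\nu+2$. The same argument and (B.1) show that $\|f\|$ is at least of order $s^{\nu+1}$. Here $n_y=0$ and $G(0)=0$, so the numerator in (8) is $O(s^3)$. Thus $\xi^{-1}=O(s^{2-\nu})$, which is negligible.

## Appendix C. Upper bound uniform in the order

If $\ln N\le Ck^2$, the upper bound in (17) follows from $\xi^{-2}\le N$. We may thus assume that $k^2/\ln N$ is below a small absolute constant. We write $K$ for factors of the form $e^{Ck^2}$, which are then smaller than $N^{1/4}$.

Let $0<\chi t\le\pi/(8k)$ and $\sigma=\min(s,1)$. We denote by $|p|$ the largest modulus of the coefficients of the $p_l$, written as polynomials in $\sigma x$.

We first prove an inequality of Turán–Nazarov type [15]. Let the $p_l$ be arbitrary complex polynomials with $\deg p_l<d_l\le k+1$, and let $D=\sum_ld_l\le(k+1)^2$. Then

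$$\|F\|\ge K^{-1}\sigma^{D-1}|p|.\tag{C.1}$$

Take the integer $d=\lfloor\min(\sqrt N/k,\ \pi/(8k\chi t))\rfloor\ge1$ and put $\alpha=2\chi t\,d$. Then $\pi\sigma/8\le\alpha k\le\pi/4$. Let $\Phi_j$ be the value of $F$ at $m=m_0+jd$. Its generating function is rational:

$$\sum_{j\ge0}\Phi_jw^{-j-1}=\frac{A(w)}{Q(w)},\qquad Q(w)=\prod_l(w-e^{i\alpha l})^{d_l}.$$

The polynomial $A$ has degree less than $D$, with coefficients at most $2^D\max_{j<D}|\Phi_j|$. The term of index $l$ in $\Phi_j$ is the residue of $w^jA/Q$ at $e^{i\alpha l}$. With $w=e^{i\alpha u}$ and $\varphi_0=2\chi t\,m_0$, this gives the polynomial identity

$$p_l(\varphi)e^{il\varphi_0}=\frac{\alpha}{2\pi}\oint_{|u-l|=1/2}e^{i(u-l)(\varphi-\varphi_0)}\,\frac{wA(w)}{Q(w)}\,du.$$

On the contour, $|w-e^{i\alpha l'}|\ge C^{-1}\alpha|u-l'|$, and Stirling's formula gives $\prod_{l'}(|u-l'|/k)^{d_{l'}}\ge K^{-1}$. Hence $|Q|\ge K^{-1}(\alpha k)^D$, and

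$$|p_l(\varphi)|\le K\sigma^{1-D}\max_{j<D}|\Phi_j|\qquad\text{for }|\varphi-\varphi_0|\le1.$$

If $x_0=2m_0/\sqrt N$ lies in $[-1,1]$, all the sampled points have $|x|\le7k$, where $b(m)\ge1/(K\sqrt N)$. Divide $[-1,1]$ into $2k+2$ equal intervals. By averaging over $m_0$, each interval contains an $x_0$ with $\max_{j<D}|\Phi_j|\le K\|F\|$.

For $s\le1$, one such point bounds $p_l$ on an interval of length 2 in $\varphi$, and hence bounds its coefficients. For $s>1$, alternate intervals provide $k+1$ points separated by at least $1/(k+1)$, and Lagrange interpolation bounds the coefficients. This proves (C.1).

We deduce that, for a suitable $K$,

$$\xi_k^{-1}\le K\sigma^{1-\nu}+3\qquad\text{whenever }\sigma^\nu\ge K/\sqrt N.\tag{C.2}$$

For $s\le1$, Eqs. (6) and (7) give $\|{\rm Re}f-F\|\le K|p|/N$ and $\|{\rm Im}f\|\le K|p|/\sqrt N$. Under the condition in (C.2), the first error is smaller than half the bound (C.1). There are two cases:

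- For odd $\hat X$, $D=\nu+1$, so $\|f\|\ge K^{-1}s^\nu|p|$, while $\|h-h(0)\|\le s$.
- For even $\hat X$, $D\le\nu+2$, so $\|f\|\ge K^{-1}s^{\nu+1}|p|$, while $\|h-h(0)\|\le s^2$.

In both cases (8) gives (C.2).

For $s>1$, Eq. (4) gives $f=\sum_le^{-il^2\chi t}p_l(\varphi)e^{il\varphi}+O(K|p|/\sqrt N)$ in norm. By (C.1), $\|f\|\ge K^{-1}|p|$.

We compute $i[\hat S_{\vec n},\hat X]$ from (3), using $[\hat S_z,\hat S_\pm]=\pm\hat S_\pm$ and $\hat S_\mp\hat S_\pm=S(S+1)-\hat S_z(\hat S_z\pm1)$. The result is again of the form (3). Every term carrying a factor $S$ contains a difference of $p_l$ between neighboring values of $m$, that is, over a step $2/\sqrt N$ in $x$. Its coefficients, and by (4) its mean value, are therefore at most $K\sqrt N|p|$. Thus $\xi^{-1}\le K$, which completes the proof of (C.2).

Now let $s_*=C_1N^{-1/(2\nu)}$, where the absolute constant $C_1$ satisfies $C_1^\nu\ge K$. Our assumption on $k$ ensures $s_*\le1$. Using (9) for $s\le s_*$ and (C.2) for $s\ge s_*$, we get $\xi_k^{-1}\le\sqrt Ns_*+3$. This is the upper bound in (17) for $\chi t\le\pi/(8k)$.

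For fixed $k$, the same two inequalities show that the gain is $o(N^{1-1/\nu})$ when $sN^{1/(2\nu)}$ tends to zero or to infinity. In the remaining range (14) applies, which proves (15) in this window.

## Appendix D. Longer preparation times

Let $k\le N^{1/5}$. We show that, uniformly in $t$ and $k$,

$$\xi_k^{-1}(\chi t)\le[1+o(1)]\sup_{0\le\delta\le\pi/(8k)}\xi_k^{-1}(\delta)+o(1).\tag{D.1}$$

By Dirichlet's theorem, $\chi t=\pi a/q+\delta$ with integers $a$ and $1\le q\le8k$, and with $|\delta|\le\pi/(8kq)$. Complex conjugation shows that the gain is even in $\delta$.

Under $m\to m+q$, the factor $e^{-i\pi am^2/q}$ is multiplied by a constant sign. A discrete Fourier expansion then gives the familiar superposition [16]

$$|\psi_t\rangle=\sum_{r=0}^{q-1}\beta_r|\psi^{(r)}\rangle,\qquad|\psi^{(r)}\rangle=e^{-i\theta_r\hat S_z}e^{-i\delta\hat S_z^2}|\psi_0\rangle,$$

with $\theta_r=\theta_0+2\pi r/q$ and $\sum_r|\beta_r|^2=1$.

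Let $\hat Y,\hat Z$ have degree at most $k$, and let $r\ne r'$. By (4), $\langle\hat Y\psi^{(r)}|\hat Z\psi^{(r')}\rangle=\mathbb E\,\Phi$, where $\Phi(m)$ is an exponential polynomial of order at most $L=(2k+1)(4k+1)$. Its frequencies lie within $\pi/(2q)$ of $\theta_r-\theta_{r'}$. As in Appendix C,

$$\Phi(m_0+j)=\frac1{2\pi i}\oint w^j\frac{A(w)}{Q(w)}\,dw$$

for all integers $j$, with $|m_0|\le\frac12$. We put $w=e^{i\zeta}$ and let $\zeta$ run at distance $1/(2q)$ around the frequency interval.

On this contour $|Q|\ge(Cq)^{-L}$. Since $b(m)\ge1/(C\sqrt N)$ at the $L$ points $m_0,\dots,m_0+L-1$, we also have $|A|\le C^L\sqrt N\,\|\hat Y\psi^{(r)}\|\,\|\hat Z\psi^{(r')}\|$. Finally, ${\rm Re}\,\zeta$ is at distance at least $4/q$ from $2\pi\mathbb Z$, so

$$|\mathbb Ee^{i\zeta m}|=\left(\frac{\cos{\rm Re}\,\zeta+\cosh{\rm Im}\,\zeta}2\right)^{N/2}\le e^{-N/(2q^2)}.$$

For large $N$ these three bounds give

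$$|\langle\hat Y\psi^{(r)}|\hat Z\psi^{(r')}\rangle|\le N^{-2}\,\|\hat Y\psi^{(r)}\|\,\|\hat Z\psi^{(r')}\|.$$

Put $V=\sum_r|\beta_r|^2\|\hat X\psi^{(r)}\|^2$. The last inequality gives $(\Delta\hat X)^2\ge(1-qN^{-2})V$. In $\langle[\hat S_{\vec n},\hat X]\rangle$, the off-diagonal terms contribute at most $q\sqrt V/N$. The diagonal terms contribute at most $\sqrt{NV}\,\xi_k^{-1}(|\delta|)$, because the optimized gain is invariant under rotations of the state. This proves (D.1), and extends (15) and (17) to all times.

## Appendix E. Saturation of the quantum Fisher information

We fix $s>0$ and let $k\to\infty$. We first show that $F_k$ is exponentially small in $k^2$, and then that $G_k$ has a simple limit.

Let $U(w)=\int_{-1}^1(1-|u|)\ln|w-u|\,du$. On the rectangle with corners $\pm2\pm iy$, for fixed $y>0$, comparison of the sum with the integral gives

$$\ln\left|\frac{P(kw)}{P(\frac12)}\right|=k^2[U(w)-U(0)]+O(k\ln k).$$

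The weight $1-|u|$ is even and decreasing in $|u|$, so on the horizontal sides $U\ge U(iy)$. On the vertical sides $U\ge0$, while $U(0)=-3/2$. Also $U(iy)-U(0)\simeq\pi y$ as $y\to0$. We can therefore fix $y\le1/(4s^2)$ so small that $U\ge U(0)+2y$ on the whole rectangle.

Taking $u=kw$ on this contour in (11), and using (A.2), we obtain for real $\varphi$

$$|F_k(\varphi)|+|F_k'(\varphi)|\le g_k\,e^{yk|\varphi|-2yk^2+O(k\ln k)}.$$

Let $A_1,A_2$ be fixed real polynomials of $\varphi$. The Cauchy–Schwarz inequality gives $\|A_je^{yks|x|}\|=O(e^{2y^2s^2k^2})=O(e^{yk^2/2})$. Thus, for $k=\lceil\sqrt{\ln N/y}\,\rceil$ and large $N$,

$$\|A_1F_k+A_2F_k'\|\le g_ke^{-yk^2}\le g_k/N.\tag{E.1}$$

By Appendix A, the terms $|l|\ge2$ contribute $o(g_k)$ to $G_k$. For $l=1$, Eqs. (A.1) and (A.3) show that the circle integral outside any fixed neighborhood of $u=\frac12$ is $o(g_k)$. Hence $p_1(z)=p_1(0)e^{-iz/2}+o(g_k)$, and $p_1(0)$ is purely imaginary. It follows that

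$$G_k(\varphi)/G_k(0)\to\cos(\varphi/2)\tag{E.2}$$

locally uniformly in the strip $|{\rm Im}\,\varphi|\le1$. By (13), this ratio is bounded by $Ce^{|\varphi|/2}$ in the strip. The derivatives therefore converge as well.

Consider now the observable with $F=(A_1F_k+A_2F_k')/G_k(0)$. Its degree is $k+O(1)$, and its function $G$ is $(A_1G_k+A_2G_k')/G_k(0)$. By (E.2), $G$ converges to

$$\Gamma=A_1\cos(\varphi/2)-\tfrac12A_2\sin(\varphi/2).$$

Equations (6), (7), (13) and (E.1) give $\|{\rm Re}f\|=O(1/N)$. With $\vec n=\vec e_y$ and $\mathcal D=x-\partial_x$, Eq. (8) then yields

$$\frac{\xi^{-2}}N\to\frac{\left(\mathbb E[\sin(sx)\,\mathcal D\Gamma]\right)^2}{\mathbb E[(\mathcal D\Gamma)^2]},\tag{E.3}$$

where $x$ is now a standard Gaussian variable.

Since $\mathcal D\,{\rm He}_j={\rm He}_{j+1}$ and $\sin(sx)$ has zero mean, there is a polynomial $\Gamma_0$ for which $\mathcal D\Gamma_0$ is arbitrarily close to $\sin(sx)$ in norm. We take for $A_1$ and $A_2$ Taylor polynomials of $\Gamma_0\cos(\varphi/2)$ and $-2\Gamma_0\sin(\varphi/2)$. As their degree increases, $\mathcal D\Gamma\to\mathcal D\Gamma_0$ by dominated convergence.

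The limit (E.3) is thus arbitrarily close to $\mathbb E\sin^2(sx)=(1-e^{-2s^2})/2$. Since the added degree is fixed when $N\to\infty$, this proves (18) for any $\kappa(s)>y^{-1/2}$.
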